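\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\Fg}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Og}{\mathcal{O}}
\newcommand{\Tg}{\mathcal{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf A short construction of blowup solutions for the Complex Ginzburg-Landau equation with critical parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
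We give a short proof of the theorem of Duong, Nouaili and Zaag on single point blow-up for the Complex Ginzburg-Landau (CGL) equation with critical parameters. We first change the unknown so that the reaction term becomes constant, and compute the profile. We then justify the computation with one regularity lemma, which allows the diffusion to be treated as a source term. The initial data are explicit, and neither spectral theory nor index theory is used. The proof also improves the error bound, extends to higher dimensions, and shows that the constants in the asymptotics are uniquely determined.
\end{abstract}

\section{Introduction}

This paper is about the Complex Ginzburg-Landau equation
\begin{equation}\label{GL}
u_t=(1+i\beta)\Delta u+(1+i\delta)|u|^{p-1}u+\alpha u,\qquad u(\cdot,0)=u_0\in L^\infty(\R^N,\C),
\end{equation}
with $p>1$ and real $\alpha,\beta,\delta$. For $p=3$ it arises as an amplitude equation near an oscillatory instability, for instance in plane parallel flows \cite{SS}. The survey \cite{AK} describes its many other uses in physics.

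The Cauchy problem is locally well posed in $L^\infty$. A solution \emph{blows up at time} $T<\infty$ if it is defined on $[0,T)$ and $\|u(t)\|_{L^\infty}\to\infty$ as $t\to T$. A point $x_0$ is a \emph{blow-up point} if $u$ is unbounded in every neighborhood of $(x_0,T)$. The known behaviors depend on the parameters through the following notion.

\begin{definition}
The pair $(\beta,\delta)$ is \emph{critical} if
\begin{equation}\label{crit}
p-\delta^2-(p+1)\beta\delta=0,
\end{equation}
and \emph{subcritical} if the left-hand side is positive. For a critical pair (so that $\delta\ne0$) we put
\[
\Lambda_N=N(p-1)(p-\delta^2)\big(p(2p+1)+(p+2)\delta^2\big)+4(p^2+\delta^2)^2
\]
and, when $\Lambda_N>0$,
\begin{equation}\label{bnu}
b=\frac{(p-1)^2(p+1)|\delta|}{4\sqrt{(1+\delta^2)\Lambda_N}},\qquad
\nu=-\frac{4Nb\beta(1+\delta^2)}{(p-1)^2}.
\end{equation}
\end{definition}

For the heat equation ($\beta=\delta=0$), solutions concentrating at the scale $\sqrt{(T-t)|\log(T-t)|}$ were constructed by Bricmont and Kupiainen \cite{BK} and by Merle and Zaag \cite{MeZ}. The same scale governs the \emph{subcritical} case. It was predicted there by Hocking and Stewartson \cite{HS} and established by Zaag \cite{Z} for $\beta=0$ and by Masmoudi and Zaag \cite{MaZ} in general. Chen, Hou, Nguyen and Wang \cite{CHNW} later gave another proof of the subcritical result, valid in every dimension and based on weighted energy estimates.

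In the \emph{critical} case, Popp, Stiller, Kuznetsov and Kramer \cite{PSKK} found formally, for $p=3$, the smaller scale $\sqrt{T-t}\,|\log(T-t)|^{1/4}$. This was proved in one dimension by Nouaili and Zaag \cite{NZ} for $\beta=0$, and by Duong, Nouaili and Zaag \cite{DNZ} for $\beta\ne0$. The proof in \cite{DNZ} is the only one we know of. It puts the linearized operator in Jordan form, follows its modes in a shrinking set, checks several cancellations in the equation of the null mode, and ends with a degree argument.

\subsection{Statement of our result}

Throughout the paper, $s=|\log(T-t)|$.

\begin{theorem}[Blow-up profiles for equation \eqref{GL}]\label{thm1}
Let $N\ge1$, $p>1$, $\alpha\in\R$, and let $(\beta,\delta)$ be critical with $\Lambda_N>0$. There is a real constant $\mu=\mu(N,p,\delta)$, given by \eqref{mu} below, and a radial solution $u$ of \eqref{GL} which blows up at a time $T<e^{-2}$, with the origin as its only blow-up point, such that the following holds.

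(i) For all $t\in[0,T)$,
\begin{equation}\label{profile}
\left\|(T-t)^{\frac{1+i\delta}{p-1}}e^{-i\nu\sqrt s}\,s^{-i\mu}\,u(\cdot,t)-\varphi_0\Big(\frac{\cdot}{\sqrt{T-t}\,s^{1/4}}\Big)\right\|_{L^\infty(\R^N)}\le C_0\frac{\log s}{\sqrt s},
\end{equation}
where $\varphi_0(\xi)=(p-1+b|\xi|^2)^{-\frac{1+i\delta}{p-1}}$.

(ii) For $x\neq0$, $u(x,t)\to u^*(x)$ as $t\to T$, where $u^*\in C^\infty(\R^N\setminus\{0\})$ and
\begin{equation}\label{final}
u^*(x)\sim e^{i\nu\sqrt{2|\log|x||}}\,\big|2\log|x|\big|^{i\mu}\left[\frac{b|x|^2}{\sqrt{2|\log|x||}}\right]^{-\frac{1+i\delta}{p-1}}\quad\text{as }x\to0 .
\end{equation}
\end{theorem}

\begin{theorem}[Uniqueness of the constants]\label{thm2}
Let $(\beta,\delta)$ be critical. Let $u$ be any solution of \eqref{GL} on $[0,T)$ for which the left-hand side of \eqref{profile}, written with some real constants $\tilde b>0$, $\tilde\nu$, $\tilde\mu$ in place of $b,\nu,\mu$, is $O(s^{-1/4})$ as $t\to T$. Then
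\begin{equation}\label{nutilde}
\tilde\nu=-\frac{4N\tilde b\beta(1+\delta^2)}{(p-1)^2}.
\end{equation}
If moreover $\Lambda_N>0$, and either $N=1$ or $u$ is radial, then $(\tilde b,\tilde\nu,\tilde\mu)=(b,\nu,\mu)$.
\end{theorem}

\begin{rem}
For $N=1$ we have
\[
\Lambda_1=\big(p(2p-1)-(p-2)\delta^2\big)\big((p+3)\delta^2+p(3p+1)\big).
\]
Thus $\Lambda_1>0$ is the condition $|\delta|<p_{cri}$ of \cite{DNZ}, where $p_{cri}^2=p(2p-1)/(p-2)$ for $p>2$ and $p_{cri}=\infty$ otherwise, and $b$ is the constant $b_{cri}$ of that paper. Our two theorems therefore contain the main result, Theorem 1, of \cite{DNZ}, including the uniqueness of $\mu$. The error bound there is $C_0/(1+s^{1/4})$, which follows from \eqref{profile}. The case $\beta=0$ of \cite{NZ} is included as well. We do not treat the two further statements of \cite{DNZ}, on a refined expansion and on stability.
\end{rem}

\begin{rem}
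In the arXiv version of \cite{DNZ}, the theorem is stated in $\R^N$ with the one-dimensional constants, and is proved for $N=1$. By \eqref{nutilde}, no solution has those constants when $N\ge2$ and $\beta\neq0$. So the constants must depend on the dimension, as they do in \eqref{bnu}.
\end{rem}

The proof rests on two observations.
\begin{itemize}
\item If we use $|u|^{1-p}$ and a corrected phase as unknowns, the reaction term becomes a constant, and \eqref{crit} says that one term of the new system is absent. The constant $b$ then comes out in a few lines.
\item A bound on $\nabla\log u$ at the scale of the profile gives bounds on all derivatives of $\log u$ at that scale, although it is much larger than the parabolic scale (Lemma \ref{lemreg}). After that, the diffusion is a small source term, and we only have to integrate ordinary differential equations.
\end{itemize}

Several ingredients have earlier sources. The closest work is that of Hou, Nguyen and Wang \cite{HNW} and its sequel \cite{CHNW}. From them we take the idea of fixing the scales by Taylor coefficients at the origin, which removes the topological argument; \cite{CHNW} also works with an amplitude and a phase. The unknown $1/u$ is a familiar device for $u_t=u_{xx}+u^2$ (see e.g.\ \cite{FKW}), and a linearized form of our change of unknown appears in \cite{DNZflat}. Expanding in powers of the rescaled diffusion is the formal method of \cite{PSKK} and \cite[Section 2]{DNZ}. The fact that differentiating many times lets a dilation dominate a bounded potential is widely used in blow-up problems (see e.g.\ \cite{MRRS}), and the weights in Lemma \ref{lemreg} are those of classical interior Schauder estimates. Restarting the solution at a time depending on $x$ is the usual route to the final profile, as in \cite{Z}. No result of these papers is used in our proofs.

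In Section \ref{secformal} we change variables and compute the constants. Section \ref{secform} introduces the initial data and the bounds to be propagated. In Section \ref{secexist} we prove that these bounds persist, first assuming two technical results and then proving them. Theorem \ref{thm1} is proved in Section \ref{secfinal}, and Theorem \ref{thm2} in Section \ref{secuniq}.

\section{Formal approach}\label{secformal}

The identities and definitions of this section are exact and are used later. The only formal step is the ansatz \eqref{ansatz}, which Proposition \ref{propinner} will justify. We write
\[
m=\frac1{p-1},\qquad \sigma=p\beta+\delta,\qquad\tilde\alpha=(p-1)\alpha .
\]

\subsection{Change of unknown}

Where $u\ne0$, define $\psi\in\C$, $v>0$ and $\theta\in\R$ by
\begin{equation}\label{change}
u=e^{-m\psi}=\big((p-1)v\big)^{-m(1+i\delta)}e^{im\theta},\qquad \psi=(1+i\delta)\log\big((p-1)v\big)-i\theta .
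\end{equation}
Thus $v=me^{\Re\psi}=m|u|^{1-p}$ and $\theta=\delta\Re\psi-\Im\psi$. Equation \eqref{GL} becomes
\begin{equation}\label{eqpsi}
\psi_t=D-\frac{1+i\delta}{v}-\tilde\alpha,\qquad D=(1+i\beta)\big(\Delta\psi-m\nabla\psi\cdot\nabla\psi\big),
\end{equation}
where the dot is the bilinear product. Equivalently,
\begin{equation}\label{eqv}
v_t=-1+\Fg(v,\theta)-\tilde\alpha v,\qquad \theta_t=\Gg(v,\theta)-\delta\tilde\alpha,
\end{equation}
with $\Fg=v\Re D$ and $\Gg=\delta\Re D-\Im D$. Substituting $\nabla\psi=(1+i\delta)\nabla v/v-i\nabla\theta$, we find
\begin{align*}
\Fg(v,\theta)&=(1-\beta\delta)\Delta v+\beta v\Delta\theta-2m(\beta+\delta)\nabla v\cdot\nabla\theta+mv|\nabla\theta|^2
-m\big(p-\delta^2-(p+1)\beta\delta\big)\frac{|\nabla v|^2}{v},\\
\Gg(v,\theta)&=(1+\delta^2)\Big(-\beta\frac{\Delta v}{v}+m\sigma\frac{|\nabla v|^2}{v^2}-2m\frac{\nabla v\cdot\nabla\theta}{v}\Big)+(1+\beta\delta)\Delta\theta+m(\delta-\beta)|\nabla\theta|^2 .
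\end{align*}
From now on we assume \eqref{crit}, so \emph{the last term of $\Fg$ vanishes}.

\subsection{Rescaled variables}

For a smooth function $h$, put $[h]_0=h(0)$ and $[h]_1=\Delta h(0)/(2N)$. If $h$ is radial, then $h=[h]_0+[h]_1|x|^2+O(|x|^4)$. We read the scales off the solution:
\[
\lambda(t)=[v]_0,\qquad \ep(t)=[v]_1,\qquad \Phi(t)=[\theta]_0,\qquad \ell(t)=\sqrt{\lambda/\ep}.
\]
As long as $\ep>0$, we set
\[
z=\frac x\ell,\qquad d\tau=\frac{dt}\lambda,\qquad v=\lambda V(z,\tau),\qquad\theta=\Phi+\Theta(z,\tau),
\]
\[
a=-\frac{\lambda_\tau}{\lambda}=-\lambda_t,\qquad c=-\frac{2\ell_\tau}{\ell},\qquad \Tg=\pa_\tau+\frac c2\,z\cdot\nabla .
\]
Then $\ep_\tau=(c-a)\ep$, and \eqref{eqv} reads
\begin{equation}\label{eqV}
\Tg V-aV=-1+\ep F,\qquad \Tg\Theta=\ep G-\Phi_\tau,\qquad [V]_0=[V]_1=1,\qquad[\Theta]_0=0,
\end{equation}
where
\begin{equation}\label{FG}
F=\Fg(V,\Theta)-\tilde\alpha\ell^2V,\qquad G=\Gg(V,\Theta)-\delta\tilde\alpha\ell^2 .
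\end{equation}
Applying $[\cdot]_0$ and $[\cdot]_1$ to \eqref{eqV} gives
\begin{equation}\label{mod}
a=1-\ep[F]_0,\qquad \frac{\ep_\tau}{\ep}=c-a=\ep[F]_1,\qquad \Phi_\tau=\ep[G]_0 .
\end{equation}
Hence, with $\rho=|z|^2$ and $W=V-1-\rho$,
\begin{equation}\label{eqW}
\Tg W-aW=\ep\big(F-[F]_0-[F]_1\rho\big),\qquad \Tg\Theta=\ep\big(G-[G]_0\big).
\end{equation}

\subsection{The constants $b$, $\nu$ and $\mu$}

We look for radial functions $W_2,\Theta_1,\Theta_2$ of $z$ such that, up to terms of order $\ep^3$,
\begin{equation}\label{ansatz}
V=1+\rho+\ep^2W_2,\qquad\Theta=\ep\Theta_1+\ep^2\Theta_2 .
\end{equation}
On such a pair, $\Fg=F_0+\ep F_1+\ep^2F_2+O(\ep^3)$ and $\Gg=G_0+\ep G_1+O(\ep^2)$, where
\begin{align*}
F_0&=2N(1-\beta\delta),\qquad\qquad F_1=\beta(1+\rho)\Delta\Theta_1-4m(\beta+\delta)\,z\cdot\nabla\Theta_1,\\
F_2&=(1-\beta\delta)\Delta W_2+\beta(1+\rho)\Delta\Theta_2-4m(\beta+\delta)\,z\cdot\nabla\Theta_2+m(1+\rho)|\nabla\Theta_1|^2,\\
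G_0&=(1+\delta^2)\Big(\frac{4m\sigma\rho}{(1+\rho)^2}-\frac{2N\beta}{1+\rho}\Big),\qquad
G_1=(1+\beta\delta)\Delta\Theta_1-4m(1+\delta^2)\frac{z\cdot\nabla\Theta_1}{1+\rho}.
\end{align*}
Matching powers of $\ep$ in \eqref{eqW} leads to
\begin{align}
\tfrac12z\cdot\nabla\Theta_1&=G_0-[G_0]_0,\label{eqT1}\\
\tfrac12z\cdot\nabla W_2-W_2&=F_1-[F_1]_0-[F_1]_1\rho,\qquad
\tfrac12z\cdot\nabla\Theta_2=G_1-[G_1]_0+\tfrac12F_0\,z\cdot\nabla\Theta_1.\label{eqT2}
\end{align}
Let $j\in\{0,1\}$ and let $g=O(|z|^{2j+2})$ be smooth and radial. Then $h(z)=2\int_0^1g(rz)r^{-2j-1}dr$ is a smooth radial solution of $\frac12z\cdot\nabla h-jh=g$, with $h=O(|z|^{2j+2})$. We \emph{define} $\Theta_1$, and then $W_2$ and $\Theta_2$, by this formula. We also define
\[
\gamma=-[G_0]_0=2N\beta(1+\delta^2),\qquad\hat\gamma=[G_1]_0,\qquad\Gamma=-[F_1]_1,\qquad\hat\Gamma=[F_2]_1 .
\]
These numbers depend only on $N$, $p$ and $\delta$.

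Only $\Gamma$ has to be computed. Since $\frac12z\cdot\nabla=\rho\,\pa_\rho$, equation \eqref{eqT1} gives
\begin{equation}\label{T1}
\Theta_1=(1+\delta^2)\Big(2N\beta\log(1+\rho)+\frac{4m\sigma\rho}{1+\rho}\Big)=c_1\rho+c_2\rho^2+\cdots,
\end{equation}
with $c_1=(1+\delta^2)(2N\beta+4m\sigma)$ and $c_2=-(1+\delta^2)(N\beta+4m\sigma)$. As $\Delta\rho=2N$ and $\Delta\rho^2=4(N+2)\rho$,
\begin{align*}
\Gamma&=\big(8m(\beta+\delta)-2N\beta\big)c_1-4(N+2)\beta c_2\\
&=8m^2(1+\delta^2)\Big(N(p-1)\beta\big((2p+1)\beta+3\delta\big)+4\sigma^2\Big)
=\frac{8(1+\delta^2)\Lambda_N}{(p-1)^2(p+1)^2\delta^2}.
\end{align*}
In the last step we used $\beta=\frac{p-\delta^2}{(p+1)\delta}$ and $\sigma=\frac{p^2+\delta^2}{(p+1)\delta}$. So $\Gamma>0$ if and only if $\Lambda_N>0$. In that case \eqref{bnu} gives the first two formulas below, and the third is our definition of $\mu$:
\begin{equation}\label{mu}
b=\frac{p-1}{\sqrt{2\Gamma}},\qquad\nu=-m\gamma\sqrt{\frac2\Gamma},\qquad \mu=\frac{m(\hat\gamma\Gamma-\gamma\hat\Gamma)}{2\Gamma^2}.
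\end{equation}
These are the values one obtains by integrating $\ep_\tau\approx-\Gamma\ep^3+\hat\Gamma\ep^4$ and $\Phi_\tau\approx-\gamma\ep+\hat\gamma\ep^2$; see Lemma \ref{lemlaws}. For $N=1$ and $\beta=0$ they give $\mu=\delta/(8p)$, in agreement with \cite{NZ}.

\section{Formulation of the problem}\label{secform}

Assume $\Gamma>0$. For a small $\ep_0>0$, put $\ell_0=\ep_0^{3/2}$ and take the initial data defined through \eqref{change} by
\begin{equation}\label{data}
v_0(x)=\ep_0\big(\ell_0^2+|x|^2\big),\qquad\theta_0(x)=\ep_0\,\Theta_1(x/\ell_0).
\end{equation}
Then $u_0\in L^\infty$, $\ep(0)=\ep_0$ and $\ell(0)=\ell_0$. We let $\tau=0$ at $t=0$, and we put
\[
L(x,t)=\sqrt{\ell(t)^2+|x|^2}.
\]
By \eqref{T1}, there are constants $K_j$ independent of $\ep_0$ such that
\begin{equation}\label{databound}
|\nabla^j\psi_0(x)|\le K_jL(x,0)^{-j}\qquad(j\ge1).
\end{equation}

We first solve \eqref{eqpsi} locally in time. The semigroup $S(t)=e^{t(1+i\beta)\Delta}$ has the Gaussian kernel $(4\pi(1+i\beta)t)^{-N/2}\exp\big(-|x|^2/(4(1+i\beta)t)\big)$, whence
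\begin{equation}\label{heat}
\|\nabla^jS(t)f\|_{L^\infty}\le C(j,N,\beta)\,t^{-j/2}\|f\|_{L^\infty}.
\end{equation}
Let $Y$ be the space of continuous $\zeta$ with $(1+|x|)\zeta\to0$ at infinity, normed by $\sup(1+|x|)|\zeta|$, and let $X=\{\zeta:\zeta,\nabla\zeta\in Y\}$. The semigroup is strongly continuous on $X$ and maps $Y$ to $X$ with norm at most $Ct^{-1/2}$ for $t\le1$. The function $\zeta=\psi-\psi_0+\tilde\alpha t$ must satisfy $\zeta(0)=0$ and
\[
\zeta_t-(1+i\beta)\Delta\zeta=(1+i\beta)\big(\Delta\psi_0-m\nabla(\psi_0+\zeta)\cdot\nabla(\psi_0+\zeta)\big)-(1+i\delta)\frac{e^{\tilde\alpha t-\Re\zeta}}{v_0}.
\]
The right-hand side maps $X$ to $Y$ and is Lipschitz on bounded sets. The contraction principle gives a maximal solution $\zeta\in C([0,T_{\max}),X)$, which is unbounded in $X$ if $T_{\max}<\infty$. It is radial by uniqueness, and smooth up to $t=0$ by parabolic regularity. The function $u=e^{-m\psi}$ is the solution of \eqref{GL} with data $u_0$.

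\begin{definition}[Trapped solutions]\label{deftrap}
The solution is \emph{trapped} on $[0,t_1]\subset[0,T_{\max})$ if, on that interval,
\begin{gather}
0<\ep\le1,\qquad|a-1|\le\tfrac1{20},\qquad|c-1|\le\tfrac1{20},\label{trap1}\\
v\ge\tfrac12\,\ep L^2\quad\text{and}\quad L|\nabla\psi|\le4|1+i\delta|\quad\text{on }\R^N.\label{trap2}
\end{gather}
\end{definition}

By \eqref{mod} and \eqref{data}, these inequalities hold with room to spare at $t=0$ when $\ep_0$ is small. The functions $v/(\ep L^2)$ and $L|\nabla\psi|$ are continuous in time with values in $L^\infty$, because $\zeta$ is continuous in $X$. So the solution is trapped for a short time.

We will treat the \emph{inner region} $|x|\le\ell(t)$ in the variables $(z,\tau)$, and the \emph{outer region} $|x|\ge\ell(t)$ in the variables $(x,t)$. In the inner region we use the notation
\[
h=\Og(\ep^n)\quad\Longleftrightarrow\quad\sup_{|z|\le1}|\nabla^jh(z,\tau)|\le C_j\,\ep(\tau)^n\ \text{ for every }j\ge0\text{ and all }\tau .
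\]

\section{Existence}\label{secexist}

\subsection{Proof of the existence assuming technical results}

The following two statements are proved in Subsection \ref{sectech}. They are local, and they do not refer to the data \eqref{data}, so that we can use them again for Theorem \ref{thm2}.

\begin{lemma}[Regularity at a shrinking scale]\label{lemreg}
Let $r\in C^1([t_0,t_1])$ be positive and decreasing, let $x_0\in\R^N$, and let $\psi$ be a smooth solution of \eqref{eqpsi} on
\[
\Omega=\{(x,t):\ t_0\le t\le t_1,\ |x-x_0|\le r(t)\}.
\]
Assume that
\[
\frac1v\le -K\frac{r'}{r}\quad\text{and}\quad|\nabla\psi|\le\frac Kr\quad\text{in }\Omega,
\]
and that $|\nabla^j\psi(x,t_0)|\le K_jr(t_0)^{-j}$ for $|x-x_0|\le r(t_0)$ and all $j\ge1$. Then
\[
|\nabla^j\psi(x,t)|\le C_jr(t)^{-j}\qquad\text{for }|x-x_0|\le r(t)/2,\quad t\in[t_0,t_1],\quad j\ge1,
\]
where $C_j$ depends only on $j,N,p,\beta,\delta,K$ and the sequence $(K_i)$.
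\end{lemma}

\begin{prop}[The inner region]\label{propinner}
Let $V>0$ and $\Theta$ be smooth radial solutions of \eqref{eqV} for $|z|\le1$, on a time interval starting at $\tau=0$. Assume \eqref{trap1}, $\ep_\tau=(c-a)\ep$, and
\begin{equation}\label{hypinner}
V,\ 1/V,\ \Theta=\Og(1),\qquad F=\Fg(V,\Theta)+\Og(\ep^3),\qquad G=\Gg(V,\Theta)+\Og(\ep^3).
\end{equation}
Then
\begin{equation}\label{inner1}
V=1+\rho+\Og(\ep^2),\quad\Theta=\ep\Theta_1+\Og(\ep^2),\quad a=1-F_0\ep+O(\ep^2),\quad\ep_\tau=-\Gamma\ep^3+O(\ep^4),
\end{equation}
and, more precisely,
\begin{equation}\label{inner2}
\ep_\tau=-\Gamma\ep^3+\hat\Gamma\ep^4+O(\ep^5),\qquad\Phi_\tau=-\gamma\ep+\hat\gamma\ep^2+O(\ep^3).
\end{equation}
The constants depend on $N,p,\delta$, on the constants in \eqref{hypinner}, and on the data at $\tau=0$. If $V=1+\rho$ and $\Theta=\ep\Theta_1$ at $\tau=0$, the constants in \eqref{inner1} do not depend on the data.
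\end{prop}

Along a trapped solution, $\ell$ is decreasing. For $|x|\ge\ell(t)$, let $t_x\le t$ be the time at which $x$ enters the outer region: $\ell(t_x)=|x|$ if $|x|\le\ell_0$, and $t_x=0$ otherwise. We write $\ep_x=\ep(t_x)$ and $\lambda_x=\lambda(t_x)$.

\begin{prop}[A priori estimates]\label{propapriori}
Let $\ep_0$ be small enough, and let the solution with data \eqref{data} be trapped on $[0,t_1]$. Then the following holds on $[0,t_1]$, with constants independent of $\ep_0$ and $t_1$.

(i) $|\nabla^j\psi|\le C_jL^{-j}$ on $\R^N$ for all $j\ge1$.

(ii) Estimates \eqref{hypinner} and \eqref{inner1} hold, and $\ep_\tau\le-\frac\Gamma2\ep^3$.

(iii) For $|x|\ge\ell(t)$,
\begin{gather}
v(x,t)=\big(\lambda(t)+\ep_x|x|^2\big)\big(1+O(\ep_x)\big),\qquad\theta(x,t)=\theta(x,t_x)+O(\ep_x),\label{outer1}\\
\nabla v(x,t)=2\ep_xx+O(\ep_x^2|x|),\qquad\nabla\theta(x,t)=O(\ep_x/|x|).\label{outer2}
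\end{gather}

(iv) $\ep\le\ep_0$, \ $|a-1|+|c-1|\le\frac1{40}$, \ $v\ge\frac34\ep L^2$ \ and \ $L|\nabla\psi|\le3|1+i\delta|$.
\end{prop}

\begin{proof}
(i) Fix $x_0$ and put $r(t)=\frac12L(x_0,t)$. Since $L$ is $1$-Lipschitz in $x$, we have $L(x,t)\ge r(t)$ for $|x-x_0|\le r(t)$. Also $(\ell^2)_t=-c/\ep$, so that $-r'/r=c/(8\ep r^2)$. By \eqref{trap1} and \eqref{trap2}, for $|x-x_0|\le r(t)$,
\[
\frac1v\le\frac2{\ep r^2}\le-17\,\frac{r'}r,\qquad|\nabla\psi|\le\frac{4|1+i\delta|}r .
\]
In view of \eqref{databound}, Lemma \ref{lemreg} applies and gives (i) at $x_0$.

(ii) By (i), $\psi-\psi(0,t)=\Og(1)$ as a function of $z$. Hence $V,1/V,\Theta=\Og(1)$. The ratio $\ell^2/\ep^3$ equals $1$ at $\tau=0$, and its logarithmic derivative is $-c-3(c-a)<0$. So $\ell^2\le\ep^3$, and \eqref{FG} gives \eqref{hypinner}. Proposition \ref{propinner} now gives \eqref{inner1} with uniform constants. In particular $\ep_\tau\le-\frac\Gamma2\ep^3$ whenever $\ep$ is below a fixed threshold. If $\ep_0$ is below that threshold, $\ep$ stays below it.

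(iii) At $t=t_x$, the estimates follow from \eqref{inner1} at $|z|=1$ if $|x|\le\ell_0$, and from \eqref{data} otherwise. In both cases $\lambda_x=\ep_x\ell(t_x)^2\le\ep_x\min(1,|x|^2)$. On $[t_x,t]$ we have $\ep\le\ep_x$, hence $\lambda_t=-1+O(\ep_x)$. Therefore
\begin{equation}\label{short}
t-t_x=\lambda_x-\lambda(t)+O(\ep_x^2|x|^2),\qquad t-t_x\le2\ep_x\min(1,|x|^2).
\end{equation}
By (i), $|D|\le C|x|^{-2}$ and $|\nabla D|\le C|x|^{-3}$. So, at the fixed point $x$,
\begin{equation}\label{small}
\int_{t_x}^t\big(|D|+|\tilde\alpha|+|x||\nabla D|\big)\,dt'\le C\ep_x .
\end{equation}
Since $\theta_t=\delta\Re D-\Im D-\delta\tilde\alpha$, this proves both estimates on $\theta$. Next,
\[
v_t=-1+(\Re D-\tilde\alpha)v,\qquad\nabla v_t=(\Re D-\tilde\alpha)\nabla v+v\Re\nabla D .
\]
As $v>0$, Gronwall's lemma and \eqref{small} give $v\le C\ep_x|x|^2$, and then $|\nabla v|\le C\ep_x|x|$, on $[t_x,t]$. Inserting these bounds in the same equations, we get
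\[
v(x,t)=v(x,t_x)-(t-t_x)+O(\ep_x^2|x|^2),\qquad\nabla v(x,t)=\nabla v(x,t_x)+O(\ep_x^2|x|).
\]
Together with \eqref{short}, this proves (iii).

(iv) By (ii), $\ep\le\ep_0$ and $|a-1|+|c-1|\le C\ep_0$. Recall that $\ep L^2=\lambda+\ep|x|^2$. Using \eqref{inner1} in the inner region, and (iii) with $\ep\le\ep_x\le\ep_0$ in the outer region, we obtain $v\ge(1-C\ep_0)\ep L^2$. Finally $|\nabla\psi|\le|1+i\delta||\nabla v|/v+|\nabla\theta|$. Thus $L|\nabla\psi|\le2|1+i\delta|+C\ep_0$ in the inner region. In the outer region $L\le\sqrt2|x|$, so $L|\nabla\psi|\le2\sqrt2\,|1+i\delta|+C\ep_0$ there. This gives (iv) for small $\ep_0$.
\end{proof}

\begin{corollary}[Existence of a trapped solution]\label{corexist}
If $\ep_0$ is small enough, there is $T\in(0,2\ep_0^4]$ such that the solution is trapped on $[0,t_1]$ for all $t_1<T$. Moreover $\lambda\to0$, $\tau\to\infty$ and $\ep\to0$ as $t\to T$.
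\end{corollary}

\begin{proof}
Let $T$ be the supremum of the $t_1$ such that the solution is trapped on $[0,t_1]$. Since $\lambda>0$ and $\lambda_t\le-\frac{19}{20}$, we have $T\le2\lambda(0)=2\ep_0^4$.

Suppose that $\lambda$ does not tend to $0$. Then $\tau$ is bounded, so $\ep$ and $\ell$ are bounded below by \eqref{trap1}. By \eqref{trap2} and Proposition \ref{propapriori}(i),
\[
|\nabla\zeta|\le C(1+|x|)^{-1},\qquad|\zeta_t|=\Big|D-\frac{1+i\delta}v\Big|\le C(1+|x|)^{-2}.
\]
So $\zeta$ is bounded in $X$ on $[0,T)$, and $T<T_{\max}$. By Proposition \ref{propapriori}(iv) and continuity, the solution is trapped beyond $T$, which is a contradiction.

Hence $\lambda\to0$. Then $\tau\to\infty$ because $a$ is bounded, and $\ep\to0$ because $\ep_\tau\le-\frac\Gamma2\ep^3$.
\end{proof}

\subsection{Proof of the technical results}\label{sectech}

\subsubsection{Regularity at a shrinking scale}

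We use the Gagliardo-Nirenberg inequality \cite{Ni} for the supremum norm on a ball of radius $\varrho$:
\begin{equation}\label{GN}
\|\nabla^jf\|\le C(n,N)\big(\|f\|^{1-j/n}\|\nabla^nf\|^{j/n}+\varrho^{-j}\|f\|\big),\qquad0\le j\le n.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lemreg}]
Let $k\ge3$ be a large integer, let $d(x,t)=r(t)-|x-x_0|$, and put
\[
A=\max\Big(1,\ \max_{|\kappa|=k}\ \max_\Omega\ d^k|\pa^\kappa\psi|\Big)<\infty .
\]
We have $|\nabla\psi|\le K/d$. Applying \eqref{GN} to $\nabla\psi$ on the ball of center $x$ and radius $d(x,t)/2$, we get
\begin{equation}\label{interp}
|\nabla^j\psi|\le C_kA^{\frac{j-1}{k-1}}d^{-j},\qquad1\le j\le k .
\end{equation}
It is therefore enough to bound $A$ for all large $k$. In this proof, $C_*$ denotes constants that \emph{do not depend on $k$}.

\emph{Step 1: the differentiated equation.} Let $h=\pa^\kappa\psi$ with $\pa^\kappa=\pa_l\pa^{\kappa'}$ and $|\kappa|=k$. Since $1/v=(p-1)e^{-\Re\psi}$, equation \eqref{eqpsi} gives
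\[
h_t-(1+i\beta)\Delta h=\pa_lH+\frac{1+i\delta}{v}\,(\Re h+E),\qquad H=-m(1+i\beta)\,\pa^{\kappa'}(\nabla\psi\cdot\nabla\psi).
\]
Here $E$ is a sum of products of at least two derivatives of $\Re\psi$, of total order $k$. By \eqref{interp},
\[
|H|\le C_kA\,d^{-k-1},\qquad|\Re h+E|\le B\,d^{-k},\qquad\text{where }B=A+C_kA^{1-\frac1{k-1}}.
\]

\emph{Step 2: localization.} Fix $(x_*,t_*)\in\Omega$ with $d_*=d(x_*,t_*)>0$. Let $\chi(x)=\chi_0\big(k(x-x_*)/d_*\big)$, where $\chi_0$ is a fixed smooth function supported in the unit ball, with $0\le\chi_0\le1=\chi_0(0)$. For $x\in\operatorname{supp}\chi$ and $t\le t_*$,
\[
d(x,t)\ge r(t)-r(t_*)+\Big(1-\frac1k\Big)d_*\ge\Big(1-\frac1k\Big)d_*\,\frac{r(t)}{r(t_*)},
\]
because $d_*\le r(t_*)\le r(t)$. Consequently, at such points,
\begin{equation}\label{dist}
d\ge\frac{d_*}2,\qquad d^{-k}\le4\,d_*^{-k}\Big(\frac{r(t_*)}{r(t)}\Big)^k .
\end{equation}
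The function $\chi h$ satisfies on $\R^N$
\[
\big(\pa_t-(1+i\beta)\Delta\big)(\chi h)=f_1+\operatorname{div}f_2+f_3,
\]
where
\[
f_1=(1+i\beta)h\Delta\chi-H\pa_l\chi,\qquad f_2=\chi He_l-2(1+i\beta)h\nabla\chi,\qquad f_3=\frac{1+i\delta}{v}\,\chi\,(\Re h+E),
\]
and $e_l$ is the $l$-th unit vector. By Step 1 and \eqref{dist}, $|f_1|\le C_kAd_*^{-k-2}$ and $|f_2|\le C_kAd_*^{-k-1}$.

\emph{Step 3: Duhamel's formula.} Let $\eta\in(0,1)$ and $\bar t=\max(t_0,t_*-\eta d_*^2)$. We write $h(x_*,t_*)=(\chi h)(x_*,t_*)$ by Duhamel's formula on $[\bar t,t_*]$, and estimate each term with \eqref{heat}.

The initial term is at most $C_{k,\eta}d_*^{-k}$. If $\bar t=t_0$, this follows from the assumption at $t_0$. Otherwise $t_*-\bar t=\eta d_*^2$; we then move $k-1$ derivatives from $h$ onto $\chi$ and the kernel, and use $|\nabla\psi|\le K/d_*$.

The terms $f_1$ and $\operatorname{div}f_2$ contribute at most
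\[
C_kAd_*^{-k}\int_{\bar t}^{t_*}\Big(\frac1{d_*^2}+\frac1{d_*\sqrt{t_*-t}}\Big)dt\le C_k\sqrt\eta\,A\,d_*^{-k}.
\]
By \eqref{dist} and the assumption on $1/v$, the term $f_3$ contributes at most
\[
C_*Bd_*^{-k}\int_{\bar t}^{t_*}\Big(\frac{r(t_*)}{r(t)}\Big)^k\,\frac{-r'(t)}{r(t)}\,dt\le\frac{C_*}k\,B\,d_*^{-k}.
\]
Multiplying by $d_*^k$ and taking the maximum over $\kappa$ and $(x_*,t_*)$, we obtain
\[
A\le\Big(\frac{C_*}k+C_k\sqrt\eta\Big)A+C_kA^{1-\frac1{k-1}}+C_{k,\eta}.
\]
Take any $k\ge4C_*$, and then $\eta$ so small that $C_k\sqrt\eta\le\frac14$. The inequality then bounds $A$.
\end{proof}

\subsubsection{The inner region}

\begin{lemma}[Transport]\label{lemtransport}
Assume \eqref{trap1} and $\ep_\tau=(c-a)\ep$, and let $0\le n\le3$. Let $h$ be smooth for $|z|\le1$, not necessarily radial, and assume one of the following:

(a) $\Tg h=\Og(\ep^n)$ and $h(0,\tau)=0$;

(b) $\Tg h-ah=\Og(\ep^n)$ and $\nabla^jh(0,\tau)=O(\ep^n)$ for $j\le2$.

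\noindent Then $h=\Og(\ep^n)$. The constants depend only on those in the assumption and on bounds for the derivatives of $\ep(0)^{-n}h(\cdot,0)$.
\end{lemma}

\begin{proof}
Let $g=\ep^{-n}\pa^\kappa h$ with $|\kappa|=j$. Then $\Tg g+\omega g$ is bounded, where $\omega=\frac{jc}2+n(c-a)$ in case (a) and $\omega=\frac{jc}2-a+n(c-a)$ in case (b). By \eqref{trap1}, $\omega\ge\frac1{20}$ for $j\ge1$ in case (a), and for $j\ge3$ in case (b). The characteristics $z_\tau=\frac c2z$, followed backward in time, stay in the unit ball. Integrating along them shows that $g$ is bounded. The derivatives of lower order are then bounded by Taylor's formula at $z=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propinner}]
Equations \eqref{mod} and \eqref{eqW} hold, since they follow from \eqref{eqV}. The radial functions $W$ and $W_2$ vanish at the origin with their derivatives of order at most $2$, and $\Theta,\Theta_1,\Theta_2$ vanish at the origin. The expressions $\Fg$ and $\Gg$ are polynomials in $1/V$ and in the derivatives of $V$ and $\Theta$. So an error $\Og(\ep^n)$ on $(V,\Theta)$ produces an error $\Og(\ep^n)$ on $F$ and $G$, for $n\le3$. We apply Lemma \ref{lemtransport} to \eqref{eqW} three times.

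\emph{Order $\ep$.} Since $F,G=\Og(1)$, we get $W,\Theta=\Og(\ep)$. Hence $F=F_0+\Og(\ep)$ and $G=G_0+\Og(\ep)$. As $F_0$ is a constant, \eqref{mod} gives
\begin{equation}\label{rates}
a=1-F_0\ep+O(\ep^2),\qquad c=1-F_0\ep+O(\ep^2),\qquad\ep_\tau=O(\ep^3).
\end{equation}

\emph{Order $\ep^2$.} By \eqref{eqW}, \eqref{eqT1} and \eqref{rates}, we now have $(\Tg-a)W=\Og(\ep^2)$ and $\Tg(\Theta-\ep\Theta_1)=\Og(\ep^2)$. So $W=\Og(\ep^2)$ and $\Theta-\ep\Theta_1=\Og(\ep^2)$. It follows that
\[
F=F_0+\ep F_1+\Og(\ep^2),\qquad G=G_0+\ep G_1+\Og(\ep^2).
\]
With \eqref{mod}, this proves \eqref{inner1} and the expansion of $\Phi_\tau$ in \eqref{inner2}. So far the data have entered only through $W/\ep^2$ and $(\Theta-\ep\Theta_1)/\ep^2$ at $\tau=0$, which proves the last assertion of the proposition.

\emph{Order $\ep^3$.} By the last display, \eqref{eqT1}, \eqref{eqT2} and \eqref{rates},
\[
(\Tg-a)(W-\ep^2W_2)=\Og(\ep^3),\qquad\Tg(\Theta-\ep\Theta_1-\ep^2\Theta_2)=\Og(\ep^3).
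\]
So \eqref{ansatz} holds up to $\Og(\ep^3)$, and $F=F_0+\ep F_1+\ep^2F_2+\Og(\ep^3)$. Since $\ep_\tau=\ep^2[F]_1$, this completes the proof of \eqref{inner2}.
\end{proof}

\section{Single point blow-up and final profile}\label{secfinal}

We begin by integrating the equations for the parameters.

\begin{lemma}\label{lemlaws}
Assume that $\Gamma>0$, that \eqref{inner1} and \eqref{inner2} hold, and that $\lambda,\ep\to0$ as $t\to T$. Then there is $\Phi_\infty\in\R$ such that, as $t\to T$,
\begin{gather*}
\lambda=(T-t)\big(1+O(s^{-1/2})\big),\qquad(p-1)\ep=\frac b{\sqrt s}\big(1+O(s^{-1/2})\big),\\
m\Phi=\nu\sqrt s+\mu\log s+\Phi_\infty+O\Big(\frac{\log s}{\sqrt s}\Big).
\end{gather*}
\end{lemma}

\begin{proof}
Near $T$, $\ep$ is decreasing and $\lambda_t=-1+O(\ep)$. So $\lambda=(T-t)(1+O(\ep))$ and $s=-\log\lambda+O(\ep)$. We take $\ep$ as the variable. With $q=\hat\Gamma/\Gamma-F_0$ and $\mu$ as in \eqref{mu},
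\[
\frac{d(-\log\lambda)}{d\ep}=\frac a{\ep_\tau}=-\frac{1+q\ep+O(\ep^2)}{\Gamma\ep^3},\qquad
m\frac{d\Phi}{d\ep}=\frac{m\gamma}{\Gamma\ep^2}-\frac{2\mu}\ep+O(1).
\]
The first equation gives $2\Gamma s=(\ep^{-1}+q)^2+O(|\log\ep|)$, that is,
\[
\ep^{-1}=\sqrt{2\Gamma s}-q+O(s^{-1/2}\log s).
\]
The second gives $m\Phi=-\frac{m\gamma}{\Gamma}\ep^{-1}-2\mu\log\ep+\text{const}+O(\ep)$. We conclude with \eqref{mu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $\ep_0$ small, and let $u$ be the solution of Corollary \ref{corexist}; then $T<e^{-2}$. Propositions \ref{propapriori} and \ref{propinner} hold on $[0,T)$, and so Lemma \ref{lemlaws} applies. We show that $e^{-i\Phi_\infty}u$, which also solves \eqref{GL}, has the required properties.

(i) The left-hand side of \eqref{profile} is bounded on compact subsets of $[0,T)$, so we may take $t$ close to $T$. We claim that
\begin{equation}\label{claim}
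\sup_{z\in\R^N}\Big|V^{-m(1+i\delta)}e^{im\Theta}-(1+|z|^2)^{-m(1+i\delta)}\Big|\le C\ep|\log\ep| .
\end{equation}
For $|z|\le1$ this follows from \eqref{inner1}. For $|z|\ge\ep^{-1/(2m)}$ both terms are $O(\ep)$, since $V\ge\frac12(1+|z|^2)$ by \eqref{trap2}.

Let $1\le|z|\le\ep^{-1/(2m)}$. By Lemma \ref{lemlaws}, $\ell\,\ep^{-1/(2m)}\to0$, so $|x|\le\ell_0$ and $\ell(t_x)/\ell(t)=|z|$. As $c\ge\frac{19}{20}$, it follows that $\tau(t)-\tau(t_x)\le C|\log\ep|$. The derivative $(\ep^{-2})_\tau$ is bounded and $\Phi_\tau=O(\ep)$. Therefore
\[
\ep_x=\ep\big(1+O(\ep^2|\log\ep|)\big),\qquad\Phi(t_x)-\Phi(t)=O(\ep|\log\ep|).
\]
Also $\theta(x,t_x)=\Phi(t_x)+O(\ep_x)$ by \eqref{inner1}. Now \eqref{outer1} gives $V=(1+|z|^2)(1+O(\ep))$ and $\Theta=O(\ep|\log\ep|)$. This proves \eqref{claim}.

By \eqref{change},
\[
(T-t)^{m(1+i\delta)}u=\Big(\frac{(p-1)\lambda}{T-t}\Big)^{-m(1+i\delta)}e^{im\Phi}\;V^{-m(1+i\delta)}e^{im\Theta}.
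\]
With $\xi=x/(\sqrt{T-t}\,s^{1/4})$, Lemma \ref{lemlaws} gives $(p-1)|z|^2=b|\xi|^2(1+O(s^{-1/2}))$. Hence \eqref{profile} follows from \eqref{claim} and Lemma \ref{lemlaws}.

(ii) Since $|u(0,t)|^{p-1}=m/\lambda\to\infty$, the solution blows up at the origin at time $T$. Let $\varrho>0$. By \eqref{outer1}, and because $\ep_x$ is nondecreasing in $|x|$, $v$ is bounded below on $\{|x|\ge\varrho\}$ for $t$ near $T$. So there is no other blow-up point.

By \eqref{eqpsi} and Proposition \ref{propapriori}(i), $\psi_t$ and all its space derivatives are bounded on that set. Hence $\psi$ and $u$ converge in $C^\infty_{\rm loc}(\R^N\setminus\{0\})$ as $t\to T$. Letting $t\to T$ in \eqref{outer1}, we find for $0<|x|\le\ell_0$
\[
v(x,T)=\ep_x|x|^2\big(1+O(\ep_x)\big),\qquad\theta(x,T)=\Phi(t_x)+O(\ep_x).
\]
Let $x\to0$, so that $s_x=|\log(T-t_x)|\to\infty$. From $|x|^2=\lambda_x/\ep_x$ and Lemma \ref{lemlaws} we get $2|\log|x||=s_x+O(\log s_x)$. In particular $\sqrt{s_x}-\sqrt{2|\log|x||}\to0$. Using Lemma \ref{lemlaws} again,
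\[
(p-1)v(x,T)\sim\frac{b|x|^2}{\sqrt{2|\log|x||}},\qquad m\theta(x,T)=\nu\sqrt{2|\log|x||}+\mu\log\big|2\log|x|\big|+\Phi_\infty+o(1).
\]
By \eqref{change}, this is \eqref{final}.
\end{proof}

\section{Uniqueness of the constants}\label{secuniq}

\begin{proof}[Proof of Theorem \ref{thm2}]
We show that the given solution falls under Proposition \ref{propinner}. All times below are close to $T$. Put $\ell_*=\sqrt{T-t}\,s^{1/4}$ and $\xi=x/\ell_*$. Let $U$ and $\psi_U$ be defined through \eqref{change} by
\[
v_U=(T-t)(1+m\tilde b|\xi|^2),\qquad m\theta_U=\tilde\nu\sqrt s+\tilde\mu\log s .
\]
The assumption says that $\|u-U\|_{L^\infty}\le C(T-t)^{-m}s^{-1/4}$.

\emph{Step 1: bounds on the derivatives.} We have $\pa_tv_U=-1+O\big((1+|\xi|^2)/s\big)$ and $\pa_t\theta_U=O\big((T-t)^{-1}s^{-1/2}\big)$, while $\nabla^j\psi_U=O(\ell_*^{-j})$ for $j\ge1$. So $U$ solves \eqref{GL} up to an error $O\big((T-t)^{-m-1}s^{-1/2}\big)$ in $L^\infty$. It follows that
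\[
\big\|\big(\pa_t-(1+i\beta)\Delta\big)(u-U)\big\|_{L^\infty}\le C(T-t)^{-m-1}s^{-1/4}.
\]
Duhamel's formula on $[t-(T-t),t]$ and \eqref{heat} give $\|\nabla(u-U)\|_{L^\infty}\le C(T-t)^{-m}/\ell_*$.

Let $R=4(m\tilde b)^{-1/2}$. For $|\xi|\le R$, $u/U\to1$ uniformly. In this region $u$ does not vanish, so it is smooth by interior parabolic regularity, and $\psi=\psi_U-(p-1)\log(u/U)$ solves \eqref{eqpsi}. Moreover $1/v\le C/(T-t)$ and $|\nabla\psi|\le C/\ell_*$ there. Since $-\ell_*'/\ell_*\ge1/(4(T-t))$, Lemma \ref{lemreg} applies with $x_0=0$, $r=R\ell_*$ and a fixed $t_0$ close to $T$. Thus all $\xi$-derivatives of $\psi$ are bounded for $|\xi|\le R/2$. By \eqref{GN}, $\psi-\psi_U\to0$ there with all its $\xi$-derivatives. In the notation of Section \ref{secformal}, this gives
\begin{equation}\label{given}
\lambda\sim T-t,\qquad(p-1)\ep\sim\frac{\tilde b}{\sqrt s},\qquad\ell\sim\frac R4\,\ell_*,\qquad m\Phi=\tilde\nu\sqrt s+\tilde\mu\log s+o(1),
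\end{equation}
and $(V,\Theta)\to(1+\rho,0)$ with all derivatives for $|z|\le1$. In particular $d\tau/ds\to1$, $\ell^2=O(\ep^3)$, and \eqref{hypinner} holds. By \eqref{mod}, $a,c\to1$. So \eqref{trap1} holds once we place the origin of $\tau$ late enough.

\emph{Step 2: the constant $\tilde\nu$.} We have $[G]_0\to[G_0]_0=-\gamma$. By \eqref{mod} and \eqref{given},
\[
m\frac{d\Phi}{ds}=\big(-\gamma m^2\tilde b+o(1)\big)s^{-1/2}.
\]
Comparing with \eqref{given}, we get $\tilde\nu=-2\gamma m^2\tilde b$, which is \eqref{nutilde}.

\emph{Step 3: the odd part, when $N=1$.} Denote by $h^e$ and $h^o$ the even and odd parts of a function $h$ of $z$. We claim that $V^o,\Theta^o=\Og(\ep^n)$ for $n\le3$. This is known for $n=0$. Assume it for some $n\le2$. Since $\Fg(V^e,\Theta^e)$ and $\Gg(V^e,\Theta^e)$ are even, we have $F^o,G^o=\Og(\ep^n)$. By \eqref{eqV},
\[
(\Tg-a)V^o=\Og(\ep^{n+1}),\qquad\Tg\Theta^o=\Og(\ep^{n+1}).
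\]
The function $y(\tau)=\pa_zV^o(0,\tau)$ is bounded and satisfies $y_\tau=(a-\frac c2)y+O(\ep^{n+1})$, with $a-\frac c2\ge\frac25$. Integrating from $\tau=+\infty$ and using \eqref{given}, we get $y=O(\ep^{n+1})$. Lemma \ref{lemtransport} now gives $V^o,\Theta^o=\Og(\ep^{n+1})$, which proves the claim.

Taking the even part of \eqref{eqV}, we conclude that $(V^e,\Theta^e)$ satisfies the assumptions of Proposition \ref{propinner}, with $F^e,G^e$ in place of $F,G$ and with the same $\ep,a,c,\Phi$.

\emph{Step 4: conclusion.} Let $\Lambda_N>0$. We apply Proposition \ref{propinner} to $(V,\Theta)$ if $u$ is radial, and to $(V^e,\Theta^e)$ if $N=1$. Lemma \ref{lemlaws} then gives $(p-1)\ep\sim b/\sqrt s$ and $m\Phi=\nu\sqrt s+\mu\log s+O(1)$. Comparing with \eqref{given}, we obtain $\tilde b=b$, $\tilde\nu=\nu$ and $\tilde\mu=\mu$.
\end{proof}

\end{document}
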